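# Conditional propagation of chaos through avalanches for integrate-and-fire neurons with nearly stable or diffusive kicks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ noisy leaky integrate-and-fire neurons with a hard threshold, a reset and a refractory period. Each spike instantly gives all other active neurons the same random kick, of either sign. We assume only that the partial sums of the kicks converge to a Lévy process $S$, which covers the scaling $N^{-1/\alpha}$ for every $\alpha\in(0,2]$. We prove conditional propagation of chaos for all times and all coupling strengths. The limit is driven by $S$, run at the cumulated number of spikes. It is pathwise unique, although its blow-ups (avalanches) may be dense in time. We then establish a dichotomy. If $S$ has a Gaussian component, however small, then almost every spike belongs to a macroscopic avalanche. If $S$ is $\alpha$-stable with $\alpha<2$, then every time interval contains a positive mass of asynchronous spikes.

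## 1. Introduction

This paper concerns the large population limit of $N$ neurons whose potentials satisfy, while they are active,

$$dX^{N,i}_t=(b-\lambda X^{N,i}_t)\,dt+\sigma\,dB^i_t+dJ^N_t,\qquad J^N_t=S^N(L^N_t),\qquad S^N(m)=\sum_{l\le Nm}U^N_l. \tag{1.1}$$

Here $NL^N_t$ is the number of spikes in $[0,t]$, and the $U^N_l$ are i.i.d. The main example is $U^N_l=U_l/N^{1/\alpha}$, with $U_l$ attracted to a stable or a Gaussian law. The spikes obey three rules.

1. As soon as some active potential is at least $1$, the highest active neuron fires and becomes refractory.
2. If this is the $l$-th spike, all other active potentials are shifted by $U^N_l$. Rule 1 is then applied again, at the same instant.
3. A refractory neuron becomes active again at rate $\gamma$, with potential $0$.

With kicks of both signs, the order of firing matters. Letting the highest neuron fire first is the order suggested by the firing rates $e^{\beta(x-1)}$ as $\beta\to\infty$.

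The emergence of a common noise from such kicks was discovered for neurons that fire at a bounded Lipschitz rate. Erny, Löcherbach and Loukianova [ELL] treated the diffusive scaling; see [BL] for recent quantitative results. Löcherbach, Loukianova and Marini [LLM1, LLM2] treated nearly stable kicks, with $\alpha\ne1$ and without reset when $\alpha>1$. The representation of the sum of the kicks as a time-changed random walk is taken from [LLM2]. In all these works the time change is Lipschitz, so the neurons cannot fire in macroscopic bursts.

With a threshold they can. For deterministic kicks of size $a/N$, blow-up was found in [CCP], and the refractory state was added in [CP]. Solutions that continue through blow-ups were constructed in [DIRT]. Their uniqueness is a delicate question, studied mainly for the supercooled Stefan problem [DNS, CRS, Mu, BH], where the feedback is increasing and linear. A common Brownian motion, present already in the finite system, is included in [LS], and in [HPRS] for neurons with gradual spike transmission. A common noise generated by the spikes themselves appears heuristically in [BrH], with transmission delays.

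We know of no limit theorem that combines a threshold with instantaneous kicks in a central limit scaling. The feedback $L\mapsto S(L)$ is then neither monotone nor Lipschitz. For $\alpha\ge1$ it has infinite variation, and no choice of small coupling makes it a contraction.

Our first result, Theorem 3.2, gives the limit and its pathwise uniqueness for every Lévy process $S$. Our second result, Theorem 3.4, describes how the limit fires. In the diffusive scaling the limiting spike count is purely discontinuous, so the limit has no firing rate. In particular, the usual description of the common noise as $\sqrt{\text{firing rate}}\;dW_t$ fails. Heavy tails, on the other hand, preserve asynchronous firing.

The proofs rest on three observations.

- The ordering rule gives a comparison principle for an arbitrary threshold, viewed as a function of the number of spikes.
- Spike times depend on this function in a locally Lipschitz way, with a constant that does not involve its regularity.
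- The leak and the reset destroy the comparison principle. They enter only through stochastic integrals in the clock $m=L_t$, and can be treated as perturbations.

Using the spike count as a clock has precedents in [DZ, TW]. The obstacle problem behind the first observation is that of the inverse first-passage problem [CCCS, EJ]. Our approximations by cutting and diffusing are in the spirit of [DFPS].

Section 3 states the results. Section 4 proves tightness and identifies the limit points. Section 5 contains the deterministic stability estimate, Section 6 proves uniqueness, and Section 7 proves the dichotomy. The Appendix contains basic facts on solutions.

## 2. Notation

We write $p_t$ for the density of the law $\mathcal N(0,t)$ and $P_t$ for the heat semigroup. *Caloric* means solving $u_t=u_{xx}/2$. Absolutely continuous measures are identified with their densities. Càdlàg paths carry the $J_1$ topology, and filtrations are complete and right-continuous. Constants $C$ may change from line to line, and in pathwise arguments they may be random.

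We use the following small-time facts [BG]. Every Lévy process satisfies $S(u)=o(u^q)$ a.s. as $u\downarrow0$, for all $q<1/2$. Suppose that $S$ has no Gaussian component and that its Lévy measure $\nu$ satisfies $\int_{|z|\le1}|z|^p\nu(dz)<\infty$ for some $p\in(1,2)$. Then the same holds for all $q<1/p$.

## 3. Model, assumptions and main results

### 3.1. The finite system

Fix $\lambda,\sigma,\gamma>0$ and $b\in\mathbb R$. A refractory neuron $i$ returns at the next point of a Poisson process $\mathcal P^i$ of rate $\gamma$. The i.i.d. initial values, the $B^i$, the $\mathcal P^i$ and the kicks are independent. Ties are broken by the index. A neuron fires at most once between two points of $\mathcal P^i$, so

$$NL^N_t\le N+\sum_i\mathcal P^i([0,t]), \tag{3.1}$$

and the system is defined for all times.

We change the frame. Put

$$\Lambda^N_t=(b/\lambda-1)(e^{\lambda t}-1)+\int_{[0,t]}e^{\lambda s}dJ^N_s,\qquad Y^{N,i}_t=e^{\lambda t}(1-X^{N,i}_t)+\Lambda^N_t.$$

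While neuron $i$ is active, $Y^{N,i}$ has the increments of a continuous Gaussian martingale with variance $\sigma^2(e^{2\lambda t}-1)/2\lambda$. **From now on this variance is used as time.** The results are insensitive to this smooth change. Set

$$k(t)=(1+2\lambda t/\sigma^2)^{1/2},\qquad g=(b/\lambda-1)(k-1),\qquad \gamma(t)=\gamma/(\sigma k(t))^2 .$$

The functions $k\ge1$ and $g$ are smooth and Lipschitz. The system now reads as follows.

- Active neurons move as independent standard Brownian motions, again denoted by $B^i$.
- The lowest active neuron fires whenever it is at or below the threshold
$$\Lambda^N_t=g(t)+k(t)S^N(L^N_t)-\int_0^tk'(s)S^N(L^N_s)\,ds.$$
- Refractory neurons return at rate $\gamma(t)$, at the position $\Lambda^N_t+k(t)$.

The $l$-th spike has *rank* $(l-1)/N$. We write $T^N(m)$ for the time of spike number $\lfloor Nm\rfloor+1$.

The *record* of a neuron consists of $(Y_0,B,\mathcal P)$ and the sequence $(\varsigma_n,y_n,\tau_n,\mu_n)_{n\ge1}$. Here $[\varsigma_n,\tau_n)$ is its $n$-th period of activity, $y_n$ is its position at time $\varsigma_n$, and $\mu_n$ is the rank of its spike at time $\tau_n$. These entries take values in the compactified line. Let $\Pi^N$ be the empirical measure of the $N$ records.

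### 3.2. Assumptions

**Assumption 1.** $S^N$ converges in law to a Lévy process $S$.

This allows any domain of attraction of index $\alpha\in(0,2]$, suitably centered, together with an additional mean of order $1/N$.

**Assumption 2.** All neurons are active at time $0$, and the right end of the support of $X^i_0$ lies in $[0,1)$.

For instance, all neurons may start from the reset potential. We write $\nu_0$ for the law of $Y_0=1-X_0$, and $y_*\in(0,1]$ for the left end of its support.

### 3.3. The limit system

Fix a path of $S$. Let $L$ be càdlàg and strictly increasing, with $L_0=0$ and $L_\infty=\infty$. Its inverse $T(m)=\inf\{t:L_t>m\}$ is continuous. Define

$$H(m)=g(T(m))+k(T(m))S(m)-\int_0^mS\,d(k\circ T),\qquad \Lambda_t=H(L_t),\qquad z(t)=\Lambda_t+k(t). \tag{3.2}$$

When $T$ is adapted, $H=g(T)+\int_0^\cdot k(T)\,dS$.

Let $e:(0,\infty)\to(-\infty,\infty]$ be upper semicontinuous. The *typical neuron* starts with law $\nu_0$ and moves as a Brownian motion $Y$. It fires when $Y_t\le e(t)$, and returns at rate $\gamma(t)$ at the position $z(t)$. Let $\rho_t$ be the law of $Y_t$ on the event that the neuron is active, and put

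$$F(t,x)=L_t+\rho_t((-\infty,x]).$$

A spike at time $t$ and position $x$ has *rank* $F(t-,x)$.

**Definition.** The pair $(L,e)$ is a *solution* if the following hold.

- **(a)** $L_t$ is the mean number of spikes in $[0,t]$, and $e(t)$ is the left end of the support of $\rho_t$.
- **(b)** $e(t)\ge\Lambda_t$ for all $t>0$.
- **(c)** Almost surely, every spike occurs at a position at most $H(m)$, where $m$ is its rank.

So no active neuron waits beyond the threshold, and none fires before reaching it. The jumps of $L$ are the *avalanches*.

Let $\kappa(dt,dx)$ be the mean measure of the spikes. Under $\kappa$, the rank is distributed according to Lebesgue measure. Let $\kappa_m$ be the restriction of $\kappa$ to ranks at most $m$. A random solution is *adapted* to $(\mathcal G_m)$ if $\kappa_m$ is $\mathcal G_m$-measurable for every $m$. We write $\Pi$ for the law of the record of the typical neuron.

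The rate of returns is $r(t)=\gamma(t)\int_{[0,t]}e^{-\int_s^t\gamma}dL_s$. With $\vartheta=\delta_0\otimes\nu_0+r(s)\,ds\,\delta_{z(s)}$, the strong Markov property gives

$$\begin{aligned}F(t,x)&=F^0(t,x)+\int_{s\le t}\kappa(ds,dy)\,\mathbb P(y+B_{t-s}>x),\\ F^0(t,x)&=\int_{s\le t}\vartheta(ds,dy)\,\mathbb P(y+B_{t-s}\le x).\end{aligned}\tag{3.3}$$

In particular, $\kappa$ and $S$ determine the solution. The next lemma is proved in the Appendix.

**Lemma 3.1.** *For every solution and all $t>s\ge0$ the following hold.*

1. *The density $\rho_{t-}$ vanishes below $\Lambda_{t-}$. Above $\Lambda_{t-}$, it is bounded below by a positive continuous function. Moreover $e(t)\le H(L_t-)$, and $F(t-,H(m))\ge m$ for a.e. $m\in(L_{t-},L_t)$.*
2. *$F(t,\cdot)=F(t-,\cdot)\vee L_t$. Both $u=F$ and $u=F-F^0$ satisfy $u(t,\cdot)\ge P_{t-s}u(s,\cdot)$. The function $F-F^0$ is caloric on the open set $\{F>L\}=\{x>e(t)\}$.*
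3. *If two solutions driven by the same path have the same $T$ on $[0,m_0]$, then they have the same $F$ on $[0,T(m_0))$.*
4. *For all small $\eta>0$, there is a nondecreasing function $a:(e(t),e(t)+\eta]\to[1,2]$ such that $a\rho_t$ is nondecreasing on this interval.*

### 3.4. Main results

**Theorem 3.2.** *Suppose that Assumptions 1 and 2 hold.*

1. *The limit system has a solution adapted to the filtration of $S$. Any two solutions adapted to a filtration in which $S$ is a Lévy process coincide almost surely.*
2. *$(S^N,T^N,\Pi^N)$ converges in law to $(S,T,\Pi)$, with the locally uniform topology for $T^N$.*

Exchangeability and [Al, Proposition 7.20] give the following consequence.

**Corollary 3.3.** *For each fixed $j$, the records of the first $j$ neurons converge in law. The limiting records are i.i.d. conditionally on $S$, with law $\Pi$.*

The potentials are recovered from the records by $X_t=1-(Y_t-\Lambda_t)/k(t)$.

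Let $L^c$ be the continuous part of $L$. It measures the spikes that belong to no avalanche.

**Theorem 3.4.**

1. *If $S$ has a Gaussian component, then $L^c\equiv0$ almost surely.*
2. *If $S$ has no Gaussian component and $\int_{|z|\le1}|z|^p\nu(dz)<\infty$ for some $p<2$, then $L^c$ is almost surely strictly increasing.*

In the first case the avalanches are dense in time, because $L$ is strictly increasing. They are also dense whenever $\nu((0,\infty))=\infty$. Indeed $H(L_t)\le e(t)\le H(L_t-)$, so $L$ must jump over every positive jump time of $S$. For two-sided stable kicks with $\alpha<2$, every time interval therefore contains both avalanches and asynchronous firing.

### 3.5. Main steps of the proof of Theorem 3.2

**Theorem 3.5 (Representation).** *The sequence $(S^N,T^N,\Pi^N)$ is tight. Every limit point comes from a solution adapted to a filtration in which $S$ is a Lévy process.*

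**Theorem 3.6 (Pathwise uniqueness).** *Two solutions adapted to a filtration in which $S$ is a Lévy process coincide almost surely.*

### 3.6. Proof of Theorem 3.2

We use the Yamada–Watanabe argument (see [Ku]). Take a limit point, and two copies of the solution that are conditionally independent given $S$. The conditional law of $\kappa_m$ given $S$ depends only on $S|_{[0,m]}$. So $S$ is a Lévy process in the filtration generated by $S$ and both copies.

By Theorem 3.6 the copies coincide. Hence $\kappa_m$ is a function of $S|_{[0,m]}$. By Theorem 3.6 again, this function is the same for all limit points. ∎

## 4. Tightness and proof of Theorem 3.5

Give $L^N$ the topology of convergence at continuity points. By (3.1), the triple $(S^N,L^N,\Pi^N)$ is tight. By Skorokhod's theorem, assume that it converges almost surely to $(S,L,\Pi)$ along a subsequence.

Under $\Pi$, the triple $(Y_0,B,\mathcal P)$ has its original product law. Every record in the support of $\Pi$ is a limit of records of the finite systems. We use this to pass to the limit in closed conditions.

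**Step 1. $L$ is strictly increasing and unbounded.** In this step we use the original variables. Fix $t_1<t_2$, and let $t'$ be their midpoint. Suppose that $|S^N|\le A$ on $[0,L^N_{t_2}]$. Then $V_t=\int_{[0,t]}e^{-\lambda(t-s)}dJ^N_s$ satisfies $|V|\le2A$ on $[0,t_2]$.

Let $O^i$ solve $dO=(b-\lambda O)dt+\sigma dB^i$ with $O_0=0$. A neuron that has been active since time $\varsigma$ satisfies

$$X_t=O_t+V_t-e^{-\lambda(t-\varsigma)}(O_\varsigma+V_\varsigma)+e^{-\lambda t}X_0\mathbf 1_{\{\varsigma=0\}}.$$

Choose $A'$ with $\mathbb P(|X_0|\le A')>0$. Neuron $i$ must fire in $(t_1,t_2]$ if $|X_0^i|\le A'$, if $\mathcal P^i$ has a point in $(t_1,t')$, and if

$$O^i_{t_2}-\sup_{s\le t'}e^{-\lambda(t_2-s)}|O^i_s|>1+4A+A'.$$

These events are i.i.d. The supremum is tight uniformly in $t_1$, so their probability is at least some $c(A,t_2-t_1)>0$.

Apply the law of large numbers for all rational $t_1,t_2$ and all integers $A$. It shows that $L$ is strictly increasing. If $L$ were bounded, one value of $A$ would serve for all times, and $L$ would grow linearly, which is absurd. Hence $T$ is finite and continuous, and $T^N\to T$ locally uniformly. We return to the new frame.

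**Step 2. Returns and ranks.** Let $t_N\to t$, where $L$ is continuous at $t$ and $S$ is continuous at $L_t$. Then $\Lambda^N_{t_N}\to\Lambda_t$. Only countably many $t$ are excluded, and $\mathcal P$ avoids them $\Pi$-a.s. Thus $y_n=z(\varsigma_n)$ for $n\ge2$.

In the finite system, a refractory period is shorter than $\varepsilon$ with probability at most $C\varepsilon$. So in the limit $\varsigma_{n+1}$ is the first point of $\mathcal P$ strictly after $\tau_n$.

The number of spikes of a neuron in a bounded time interval is uniformly integrable. Hence $\sum_n\Pi(\mu_n\in\cdot)$ is Lebesgue measure on $[0,\infty)$. In particular $S$ is $\Pi$-a.s. continuous at $\mu_n$, and

$$\tau_n=T(\mu_n),\qquad Y_{\tau_n}\le H(\mu_n). \tag{4.1}$$

Since $H(0+)=0<y_*$, there is no spike at time $0$, and $L_0=0$. Since $z=\Lambda+k$, we also have $\tau_n>\varsigma_n$.

**Step 3. The firing rule.** Define $\rho_t$ from $\Pi$, and let $e(t)$ be the left end of its support. A neuron that is active at time $t$ is $\Pi$-a.s. active in a neighbourhood of $t$, and its path is continuous. So $e$ is upper semicontinuous. Passing to the limit gives $e(t)\ge\Lambda_t$ outside a countable set. Semicontinuity and the right-continuity of $\Lambda$ then give (b).

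The ordering rule is a closed condition on pairs of records:

$$\mu_n<\mu'_j\ \text{ and }\ \varsigma'_j<\tau_n\quad\Longrightarrow\quad Y_{\tau_n}\le y_j'+B'_{\tau_n}-B'_{\varsigma'_j}. \tag{4.2}$$

It therefore holds $\Pi\otimes\Pi$-a.s. By Fubini's theorem, $Y_{\tau_n}\le e(\tau_n)$.

Conversely, choose a countable set of times over which the graph of $e$ is dense in its whole graph. At these times active neurons satisfy $Y_t\ge e(t)$ a.s. By continuity of $Y$, this holds throughout $(\varsigma_n,\tau_n)$. So $\tau_n$ lies between the first time $\underline\tau$ after $\varsigma_n$ at which $Y\le e$, and the first time $\overline\tau$ at which $Y<e$.

These two times coincide a.s. for a Brownian motion. Indeed, on $\{\overline\tau>u\}$, the path $Y_t+\varepsilon(t-\varsigma_n)$ stays strictly above $e$ until time $u$. Its law converges in total variation to that of $Y$ as $\varepsilon\to0$, so $\mathbb P(\overline\tau>u)\le\mathbb P(\underline\tau\ge u)$. By induction on $n$, the $\tau_n$ are stopping times, and $\Pi$ is the law of the typical neuron. Property (a) follows from (4.1).

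Within an avalanche, (4.2) shows that positions are ordered like the $\mu_n$. The $\mu_n$ are uniformly distributed there, and $\rho_{t-}$ has no atoms. So $\mu_n=F(\tau_n-,Y_{\tau_n})$. Outside avalanches, both sides equal $L_{\tau_n}$. Thus (4.1) gives (c).

**Step 4. Adaptedness.** The times and positions of the first $\lfloor Nm\rfloor$ spikes, together with $S^N|_{[0,m]}$, are independent of the later kicks. Their empirical measure converges to $\kappa_m$. Hence $(\kappa_m,S|_{[0,m]})$ is independent of the increments of $S$ after $m$. ∎

## 5. Local stability

This section is deterministic. We work in a window $x\le R$, starting at time $0$ from a rank $m_0$.

### 5.1. Step thresholds

Fix $\eta,\beta>0$. A pair $(\rho_0,\psi)$ is *admissible* if it satisfies two conditions.

- $\rho_0\ge0$ is bounded and vanishes below $R-\eta$. The product $a\rho_0$ is nondecreasing on $(R-\eta,R]$, for some nondecreasing $a$ with values in $[1,2]$.
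- $\psi$ is smooth on $[0,\infty)$ and positive for $t>0$. It satisfies $\psi(0)\ge\rho_0(R-)$, $\psi'\ge-\beta\psi$ and $\int\psi=\infty$.

A function $\psi$ given only on $[0,t_1]$ is extended so that these properties persist.

Take levels $m_0<\dots<m_n$ and heights $h_0,\dots,h_{n-1}<R$. Put $s_0=0$ and $G_0(x)=m_0+\int_{-\infty}^x\rho_0$. The *step solution* $G$ is built in stages. Stage $j$ starts at time $s_j$ from $G_j$, and is of one of two kinds.

- **Cut.** If $G_j(h_j)\ge m_{j+1}$, put $s_{j+1}=s_j$ and $G_{j+1}=G_j\vee m_{j+1}$.
- **Diffusion.** Otherwise, let $G$ be caloric on $(h_j,R)$, with initial value $G_j$ and boundary conditions $G_x(t,h_j)=0$ and $G_x(t,R)=\psi(t)$. Extend $G$ as a constant to the left of $h_j$. The stage ends at the time $s_{j+1}$ when $G(t,h_j)$ reaches $m_{j+1}$, and $G_{j+1}$ is the profile at that time.

During a diffusion stage, $G_t(t,h_j)>0$ by Hopf's lemma. So $s_j$ and $G_j$ depend continuously on the data.

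A solution of the limit system is *restarted at rank $m_0$* by moving the time origin to $T(m_0)$ and replacing $F(0-,\cdot)$ by $F(0-,\cdot)\vee m_0$.

**Lemma 5.1 (Comparison).** *Let $F$ be a restarted solution with $F(0-,\cdot)=G_0$ in the window.*

1. *Suppose that $H\le h_j$ on each $[m_j,m_{j+1})$, and let $t'\le\infty$. Suppose also that, at all times $t\in(0,t')$ with $L_t<m_n$, the function $F$ is caloric on $\{e(t)<x\le R\}$ and $F_x(t,R)\le\psi(t)$. Then $F\le G$ on $[0,s_n\wedge t')$, and $T(m_n)\ge s_n\wedge t'$. The same holds if $F$ is a step solution.*
2. *Suppose that $H>h_j$ on each $[m_j,m_{j+1})$. Suppose also that $F$ is smooth near $x=R$ with $F_x(t,R)\ge\psi(t)$ for $0<t\le t_1$, and that $s_n\le t_1$. Then $F\ge G$ on $[0,s_n)$, and $T(m_n)\le s_n$.*

*Proof.* We proceed stage by stage. On a diffusion stage, we work on a compact time interval that excludes $s_{j+1}$. Put

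$$\phi(t,x)=1+2t+\big(x-\tfrac{h_j+R}2\big)^2 .$$

Then $\phi_t-\phi_{xx}/2=1$ and $\phi_x(h_j)<0<\phi_x(R)$.

(1) Cuts only increase $G$. So at the start of a diffusion stage we have $F(s_j-,\cdot)\le G(s_j,\cdot)$. Let $\hat G=G+\varepsilon\phi$. Suppose that there is a first time $t$ at which $\max_{[h_j,R]}(F-\hat G)\ge0$.

Put $\bar m=\min_{[h_j,R]}\hat G(t,\cdot)$. It lies in $(m_j,m_{j+1})$ for small $\varepsilon$. There is a point $x_*>h_j$ with $F(t-,x_*)\le\bar m$. For $t>s_j$, this holds because $\hat G_x(t,h_j)<0$. For $t=s_j$, it holds because $F(t-,h_j)<\bar m$.

We claim that $L_t<\bar m$. If $L_t>\bar m$, then Lemma 3.1(1) gives, for a.e. $m$ slightly above $\bar m$,

$$m\le F(t-,H(m))\le F(t-,h_j)\le\bar m,$$

which is false. If $L_t=\bar m$, then $F(t,x_*)=L_t$. So $e(t)\ge x_*>H(L_t-)$, which is also false.

Since $F(t,\cdot)=F(t-,\cdot)\vee L_t$, it follows that $t>s_j$ and that $F$ touches $\hat G$ from below at a point where $F>L$. This point is not interior, because $F$ is caloric there. It is not $h_j$, where $F_x\ge0>\hat G_x$. It is not $R$, where $F_x<\hat G_x$. So there is no such time $t$, and we let $\varepsilon\to0$.

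Step solutions have all the properties of $F$ that we used.

(2) Suppose that $F(t,\cdot)\ge G_j$, so that $L_t\ge m_j$. If $L_t<m_{j+1}$, then $e(t)\ge H(L_t)>h_j$, so $F(t,h_j)=L_t$. In either case $L_t\ge G_j(h_j)\wedge m_{j+1}$. So the inequality survives a cut, and the extension by a constant at the start of a diffusion stage.

During a diffusion stage, consider the first contact of $F$ with $G-\varepsilon\phi$ on $[h_j,R]$. Since $F$ jumps only upwards, this is a touching from above.

It cannot occur at $R$, by the flux inequality. It cannot occur at an interior point, because $F(t,\cdot)\ge P_uF(t-u,\cdot)$ for small $u$, while $G-\varepsilon\phi$ is a strict subsolution. At $h_j$ we would have $L_t<m_{j+1}$, so $F(t,\cdot)$ would be constant near $h_j$. But $G-\varepsilon\phi$ has positive slope there.

Let $\varepsilon\to0$. The inequality extends to the left of $h_j$ as before. ∎

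### 5.2. A Lipschitz estimate

Fix $d>0$, and choose $t_1\le\eta^2$ with $e^{\beta t_1}\le4/3$. Suppose that all $h_j\le R-7d/8$. For $0\le c\le1/10$, let $G^c$ be the step solution with heights $R-e^{-c}(R-h_j)$ and flux $e^c\psi$. These heights are below $R-3d/4$. By Lemma 5.1(1), $G^c$ is nondecreasing in $c$, and its stage times $s_j^c$ are nonincreasing in $c$.

**Lemma 5.2.** *If $s_n^c+8\eta^2c\le t_1$, then*

$$s_n^0-s_n^c\le8\eta^2c,\qquad \int_{R-d/2}^R(G^c-G^0)(t,x)\,dx\le Cc\quad\text{for }t<s^c_n .$$

*The constant $C$ does not depend on the levels or the heights.*

*Proof.* By continuity in $c$, it suffices to bound right Dini derivatives. Changing the base point preserves admissibility, so we compute at $c=0$.

If $G_j(h_j)=m_{j+1}$ at some stage, we raise $h_j$ slightly. This leaves $G^0$ unchanged, and it can only increase $G^c$ and decrease $s_n^c$. So we may assume that each stage has the same kind for all small $c$.

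**Step 1. Rescaling.** The function

$$\hat G^c(t,x)=G^c\big(e^{-2c}t,\;R-e^{-c}(R-x)\big)$$

is the step solution with the original heights. Its flux is $\psi(e^{-2c}t)$, and its initial value is $G_0(R-e^{-c}(R-x))$. Its stage times are $\hat s_j^c=e^{2c}s_j^c$.

At $c=0$, put $\theta_j=-\partial_c\hat s^c_j$ and $v_j=\partial_c\hat G^c_j$, the latter in $L^1$. These derivatives exist by induction. We start from $\theta_0=0$ and $v_0=(R-x)\rho_0$. A cut leaves $\theta_j$ unchanged and multiplies $v_j$ by $\mathbf 1_{\{G_j>m_{j+1}\}}$. For a diffusion stage, we use the smoothing of the heat equation and the implicit function theorem.

**Step 2. An auxiliary function.** Let $\rho=G_x$. In a diffusion stage, $\rho$ is caloric, vanishes at $h_j$ and equals $\psi$ at $R$. Put

$$f_0(x)=\eta\,(x-R+\eta)\,a(x),\qquad f_1(t)=(2\eta^2+t)e^{\beta t}-t.$$

Then $f_0\le2\eta^2=f_1(0)$ and $f_1'\ge\beta(f_1+t)$.

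Let $w$ start from $w_0=f_0\rho_0$ and evolve like $\rho$, but with boundary value $f_1\psi$ at $R$. Thus a cut multiplies $w$ by the same indicator as $\rho$. In a diffusion stage, $w$ is caloric and vanishes at $h_j$. Admissibility gives $w_0'\ge\eta\rho_0\ge v_0$ as measures.

We claim that, at all times,

$$w/\rho\ \text{ is nondecreasing in }x\text{ on }\{\rho>0\},\qquad 0\le w/\rho\le f_1(t). \tag{5.1}$$

Cuts preserve this property. In a diffusion stage, the bounds follow from the maximum principle. For the monotonicity, fix a constant $A$. Follow $w-A\rho$ along the parabolic boundary: down the left side, across the bottom, and up the right side. It changes sign at most once, from $-$ to $+$.

The same is then true at each later time. This is Sturm's principle (see [An]). Indeed, a positive value to the left of a negative one would be joined to the boundary by two curves of opposite signs, which would have to cross. Discontinuous data are handled by approximation. This proves (5.1).

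**Step 3. Induction.** Let $w_j,\rho_j$ be the values of $w,\rho$ at the start of stage $j$, and put $W_j=w_j-\theta_j\rho_j/2$. We show that

$$W_j\ge0,\qquad W_j'\ge v_j\ \text{ as measures on }(-\infty,R). \tag{5.2}$$

This holds for $j=0$. A cut preserves it, because the jump of $W_j$ created at the new edge is nonnegative.

Consider a diffusion stage, and write $t=s_j+u$. Let $V=\partial_c[\hat G^c(\hat s^c_j+u,x)]$ at $c=0$. This function is caloric, starts from $v_j$, and satisfies

$$V_x(t,h_j)=0,\qquad V_x(t,R)=-(2t+\theta_j)\psi'(t).$$

Let $W=w-\theta_j\rho/2$. The function $W_x$ is also caloric. Its derivative vanishes at $h_j$, and at $R$ it equals

$$2W_t(t,R)=2\psi f_1'+(2f_1-\theta_j)\psi'\ \ge\ -(2t+\theta_j)\psi'.$$

The inequality holds because $\psi'\ge-\beta\psi$ and $f_1'\ge\beta(f_1+t)$.

The initial value of $W_x$ is $W_j'+W_j(h_j+)\delta_{h_j}$. If $s_j=0$, there is an additional atom at $R$, which is nonnegative because $f_1(0)\psi(0)\ge w_0(R-)$. By (5.2), this initial value dominates $v_j$. The maximum principle gives $V\le W_x$.

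The derivative of $\hat G^c$ at a fixed time is $v=V+\theta_j\rho_x/2$. Hence

$$v\le w_x. \tag{5.3}$$

Differentiating the identity $\hat G^c(\hat s_{j+1}^c,h_j)=m_{j+1}$ gives $\theta_{j+1}\rho_x/2=v\le w_x$ at the point $(s_{j+1},h_j)$. So $\theta_{j+1}/2$ is at most the limit of $w/\rho$ at $h_j$. By (5.1), $W_{j+1}\ge0$. Moreover,

$$v_{j+1}=v-\theta_{j+1}\rho_x/2\le W'_{j+1}.$$

This proves (5.2). We have also shown that $\theta_j\le2f_1(s_j)$ for all $j$.

**Step 4. Conclusion.** As long as $s_n\le t_1$, we have

$$-\partial_cs_n^c=2s_n+\theta_n\le2(2\eta^2+s_n)e^{\beta s_n}\le8\eta^2.$$

Integrating downwards from $c$ gives the first assertion. The hypothesis ensures that $s_n$ stays below $t_1$ along the way.

For the second assertion, note that $G^c(t,x)\le\hat G^c(e^{2c}t,x)$. Suppose that $t$ is not a stage time. By (5.3), the upper derivative of the integral is at most

$$\int_{R-d/2}^R(v+t\rho_x)\,dx\le(f_1(t)+t)\psi(t)\le C.$$

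The maps $c\mapsto s_j^c$ are monotone. So, for all but countably many $t$, only finitely many values of $c$ are excluded. We integrate in $c$, and then use continuity in $t$. ∎

### 5.3. Comparing two solutions

Let $F$ and $\tilde F$ be solutions restarted at rank $m_0$, with the same value $G_0$ at time $0-$. Write $\psi=F_x(\cdot,R)$ and $\tilde\psi=\tilde F_x(\cdot,R)$. Fix $m>m_0$, and put

$$\bar t=T(m)\wedge\tilde T(m),\qquad \varepsilon_H=\sup_{[m_0,m]}|H-\tilde H|,\qquad \varepsilon_\psi=\sup_{0<t<\bar t}\big|\log(\tilde\psi/\psi)\big|.$$

**Proposition 5.3.** *Make the following assumptions.*

- *$(\rho_0,\psi)$ is admissible on $[0,t_1]$, $F$ is smooth near $x=R$ for $0<t\le t_1$, and $T(m)\le t_1/2$.*
- *$H$ and $\tilde H$ stay within $d/8$ of $R-d$ on $[m_0,m]$.*
- *In both solutions, the returns that occur before rank $m$ is reached take place above $R+\eta/2$.*

*If $c:=4\varepsilon_H/d+\varepsilon_\psi<\min(1/10,\,t_1/16\eta^2)$, then*

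$$T(m)-\tilde T(m)\le8\eta^2c,\qquad \int_0^{\bar t}\!\int_{R-d/2}^R(\tilde F-F)_+\,dx\,dt\le Cc.$$

*Proof.* By a limiting argument, we may enlarge $\varepsilon_H$ slightly and so assume that it is positive. Since $H$ is càdlàg, there is a step function $h$ with last level $m_n=m$ and $H-2\varepsilon_H<h<H$ on $[m_0,m)$. We have

$$(1-e^{-c})(R-h)\ge0.95\,c\cdot7d/8\ge3\varepsilon_H.$$

So the heights of $G^c$ dominate both $H$ and $\tilde H$.

Lemma 5.1(1), applied to $F$, gives $s_n^c\le T(m)$. Apply it also to $\tilde F$, with $t'=\infty$ if $\tilde T(m)\le T(m)$ and $t'=T(m)$ otherwise. This gives $\tilde F\le G^c$ on $[0,s_n^c)$, and $\tilde T(m)\ge s^c_n$.

By Lemma 5.2, $s_n^0\le s_n^c+8\eta^2c\le t_1$. Lemma 5.1(2) then gives $F\ge G^0$ and $T(m)\le s_n^0$. The first bound follows.

For the second bound, use Lemma 5.2 on $[0,s_n^c)$. The remaining interval $[s_n^c,\bar t)$ has length at most $8\eta^2c$, and $\tilde F$ is bounded there. ∎

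## 6. Proof of Theorem 3.6

By Lemma 3.1(3), it suffices to show that $T=\tilde T$. Let $m_0=\inf\{m:T(m)\ne\tilde T(m)\}$. This is a stopping time. We argue on the event $\{m_0<\infty\}$, assuming that it has positive probability.

Restart both solutions at rank $m_0$, and keep the names $g,k,\gamma$ for the shifted functions. By Lemma 3.1(3), both start from the same measure $\rho_0$. Let $e_0$ be the left end of its support, and put $h=H(m_0)$ and $z_0=h+k(0)$.

Call a solution *quiet* if $L_0=m_0$. At least one of the two is quiet, since otherwise $T=\tilde T=0$ just after $m_0$. By (b), it follows that $e_0\ge h$. Let $C_0\ge1$ be a Lipschitz constant of $g$.

**Step 1. Choice of the window.** We take $\eta\le1/(64C_0)$ small, and distinguish two cases.

- If $e_0=h$, put $R=h+\eta$ and $d=\eta$.
- If $e_0>h$, put $R=(e_0\wedge z_0)-\eta$ and $d=R-h$. Take $\eta$ so small that $d\ge20\eta$.

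In both cases $z_0\ge R+\eta$. We claim that, for a quiet solution, $(\rho_0,\psi)$ is admissible on some interval $[0,t_1]$. We also claim that, if both solutions are quiet and $\ell_t=L_t\vee\tilde L_t-m_0$, then

$$\ell_t^{1/10}\le C\psi(t),\qquad e^{-d^2/40t}=o(\psi(t))\qquad(t\downarrow0), \tag{6.1}$$

and likewise for $\tilde\psi$.

In the first case $m_0>0$, and the condition on $\rho_0$ is Lemma 3.1(4). We choose $R\ne z(0-)$. Then $F$ is caloric near the point $(0,R)$. So $\psi$ is smooth and $\psi(0)=\rho_0(R)>0$, and the claims follow.

In the second case $\rho_0$ vanishes in the window, and

$$\psi(t)=P_t\rho_0(R)+\int_0^tr(s)\,p_{t-s}(R-z(s))\,ds-\int_{0<s\le t}\kappa(ds,dy)\,p_{t-s}(R-y).$$

This function is smooth, and flat at $t=0$. For small $t$, the first two terms are nondecreasing in $t$, because they involve only distances at least $\eta/2$.

Their sum is at least $2e^{-5\eta^2/t}$ for small $t$. If $e_0\le z_0$, this comes from the first term. If $e_0>z_0$, then $m_0>0$ by Assumption 2. So $r$ is bounded below, and the bound comes from the second term.

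For small $t$, spikes occur at distance at least $7d/8$ from $R$. So the last term and its derivative are $O(e^{-d^2/3t})$. The same bound holds for $\ell_t$, since a neuron must travel at least that far in order to fire. Hence $\psi\ge e^{-5\eta^2/t}$ and $\psi'\ge-\psi$ for small $t$. The claims follow because $d\ge20\eta$.

**Step 2. The error terms.** For $u,\ell\ge0$ and $\xi\in\mathbb R$, set

$$Z(\ell)=\sup_{[m_0,m_0+\ell]}|T-\tilde T|,\qquad I(u)=\int_{m_0}^{m_0+u}k(T)\,dS,\qquad E_\xi=e^{i\xi I}-1,$$

$$N_\xi(u)=\int_0^u(T-\tilde T)(m_0+u')\,dE_\xi(u'),$$

$$Q(\ell)^2=\sup_{[0,\ell]}|I-\tilde I|^2+\int_{\mathbb R}\frac{\sup_{[0,\ell]}|N_\xi|^2}{(1+|\xi|)^6}\,d\xi.$$

The integrands in $I$ and $N_\xi$ are continuous and of finite variation. So these integrals are also defined pathwise, by integration by parts. The small-time bound for $S$ after the stopping time $m_0$ gives

$$|I(u)|+|\tilde I(u)|+Q(u)\le Cu^{1/4}\quad\text{for small }u. \tag{6.2}$$

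Take $m=m_0+\ell$ in Section 5.3. Since $H(m_0+u)=h+g(T(m_0+u))-g(0)+I(u)$, we have

$$\varepsilon_H\le Q(\ell)+C_0Z(\ell). \tag{6.3}$$

Put

$$D=\int_0^{\bar t}\!\int_{R-d/2}^R|F-\tilde F|\,dx\,dt,\qquad Q^*(\ell)=\sup_{0<u\le\ell}u^{-1/10}Q(u).$$

We now show that, as $\ell\downarrow0$,

$$\varepsilon_\psi\le CQ^*(\ell)+o(1)\,(Z(\ell)+D). \tag{6.4}$$

If one solution is not quiet, then $\bar t=0$ for small $\ell$, and there is nothing to prove. So assume that both are quiet, and let $0<t<\bar t$. Then $\ell_t\le\ell$.

Let $\chi$ be smooth, equal to $0$ below $R-d/2$ and to $1$ above $R-d/4$. Apply Duhamel's formula to $\chi(F-\tilde F)$, which vanishes at time $0$. Integrate the terms that contain $\chi'$ by parts, and differentiate at $x=R$. We obtain

$$|\psi-\tilde\psi|(t)\le Ce^{-d^2/40t}D+|\Sigma-\tilde\Sigma|,\qquad \Sigma=\int_0^tr(s)\,p_{t-s}(R-z(s))\,ds. \tag{6.5}$$

Write $z(s)=z^0(s)+I(L_s-m_0)$, where $z^0(s)=h+g(s)-g(0)+k(s)$ is common to both solutions. Then

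$$\Sigma=\int_0^tr(s)\,\varphi\big(s,I(L_s-m_0)\big)\,ds.$$

Here $\varphi(s,y)$ is $p_{t-s}(R-z^0(s)-y)$ multiplied by a smooth cutoff to $|y|\le\eta/4$. Its derivatives are bounded uniformly for small $t$. We pass from $\Sigma$ to $\tilde\Sigma$ by three replacements.

*Replacing $r$ by $\tilde r$.* The error is at most $C\int_0^t|L-\tilde L|\,ds\le C\ell_tZ(\ell)$.

*Replacing $L$ by $\tilde L$ inside $I$.* Put

$$O_\xi(s)=\int_0^s\big[E_\xi(L_{s'}-m_0)-E_\xi(\tilde L_{s'}-m_0)\big]\,ds',\qquad u=L_s\wedge\tilde L_s-m_0 .$$

One of the times $T(m_0+u)$ and $\tilde T(m_0+u)$ equals $s$, and the other is within $Z(\ell)$ of $s$. By a change of variables, $O_\xi(s)$ therefore differs from $\int_0^uE_\xi\,d(T-\tilde T)$ by at most $Z(\ell)\sup_{[0,\ell_t]}|E_\xi|$. Integration by parts and (6.2) give

$$|O_\xi(s)|\le\sup_{[0,\ell_t]}|N_\xi|+C|\xi|\,\ell_t^{1/4}Z(\ell).$$

By Fourier inversion in $y$, the error equals $\int d\xi\int_0^t\tilde r(s)\hat\varphi(s,\xi)\,dO_\xi(s)$. The supremum and the total variation of $s\mapsto\tilde r(s)\hat\varphi(s,\xi)$ are at most $C(1+|\xi|)^{-4}$. Integrate by parts in $s$, and use the Cauchy–Schwarz inequality in $\xi$. The error is at most $CQ(\ell_t)+C\ell_t^{1/4}Z(\ell)$.

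*Replacing $I$ by $\tilde I$.* The error is at most $CQ(\ell_t)$.

Insert these three bounds into (6.5), divide by $\psi\wedge\tilde\psi$, and use (6.1). This proves (6.4).

**Step 3. A pathwise inequality.** By (6.2)–(6.4), both $\varepsilon_H$ and $\varepsilon_\psi$ tend to $0$ with $\ell$. So Proposition 5.3 applies for small $\ell$, at every level in $(m_0,m_0+\ell]$, with any quiet solution in the role of $F$. A solution that is not quiet has $T=0$ at these levels, so it is never the slower one. Since $d\ge\eta$, we obtain

$$Z(\ell)\le32\eta\,\varepsilon_H+8\eta^2\varepsilon_\psi,\qquad D\le C(\varepsilon_H+\varepsilon_\psi).$$

Recall that $32\eta C_0\le1/2$. Together with (6.3) and (6.4), these bounds give $Z(\ell)\le CQ^*(\ell)$ for small $\ell$. Put

$$\hat Q(\ell)=\sup_{0<u\le\ell}u^{-1/8}Q(u).$$

Then $Q^*(\ell)\le\ell^{1/40}\hat Q(\ell)$, and the random constant can be absorbed. Almost surely on $\{m_0<\infty\}$,

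$$Z(\ell)\le\hat Q(\ell)\quad\text{for all sufficiently small }\ell. \tag{6.6}$$

**Step 4. Conclusion.** Condition on an event of positive probability in $\mathcal G_{m_0}$ on which the restart time is bounded. Let $\zeta$ be the first $\ell$ at which one of the following occurs:

- $Z(\ell)>\hat Q(\ell)$;
- $(T\vee\tilde T)(m_0+\ell)\ge1$;
- $S$ has a jump of modulus greater than $1$ at $m_0+\ell$, with $\ell>0$.

This is a stopping time, and $\zeta>0$ by (6.6). Remove the jumps of modulus greater than $1$ from $S(m_0+\cdot)-S(m_0)$. This changes nothing before $\zeta$. Since $Z$ is continuous, we have $Z(\ell\wedge\zeta)\le\hat Q(\ell\wedge\zeta)$, where $\hat Q$ is now computed from the truncated process.

By Itô's formula, up to time $\zeta$, the process $E_\xi$ has drift $O(1+\xi^2)$ and bracket density $O(\xi^2)$. Also $|k(T)-k(\tilde T)|\le C|T-\tilde T|$. Doob's inequality gives, with a deterministic constant,

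$$\mathbb E\,Q(u\wedge\zeta)^2\le Cu\,\mathbb E\,Z(u\wedge\zeta)^2,\qquad u\le1.$$

Summing over the dyadic scales $u=2^{-j}\ell$ yields

$$\mathbb E\,Z(\ell\wedge\zeta)^2\le\sum_{j\ge0}(2^{-j-1}\ell)^{-1/4}\,\mathbb E\,Q(2^{-j}\ell\wedge\zeta)^2\le C\ell^{3/4}\,\mathbb E\,Z(\ell\wedge\zeta)^2 .$$

The left side is finite, so it vanishes for small $\ell$. Thus $T=\tilde T$ on a right neighbourhood of $m_0$, which contradicts the definition of $m_0$. ∎

## 7. Proof of Theorem 3.4

Let $\mathcal A$ be the set of ranks $m$ such that $L$ is continuous at $T(m)$. Then $L^c_t$ is the Lebesgue measure of $\mathcal A\cap[0,L_t]$. By (3.2), for $m,m'$ in a bounded set,

$$H(m')-H(m)=k(T(m))\,\big(S(m')-S(m)\big)+O\big(|T(m')-T(m)|\big). \tag{7.1}$$

### 7.1. The case of a Gaussian component

Almost every point of $\mathcal A$ is a density point of $\mathcal A$ at which $T$ is differentiable. By Fubini's theorem, it suffices to show that a fixed $m>0$ almost surely fails to be such a point.

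Put $t=T(m)$, and let $\rho^{(m)}$ be the measure with distribution function $F(t-,\cdot)\vee m-m$. Define

$$M(x)=\rho^{(m)}\big((-\infty,H(m)+x]\big).$$

By (3.3), $M$ depends only on $S|_{[0,m]}$. If $m\in\mathcal A$, then $\rho^{(m)}=\rho_t$, and this measure is carried by $[H(m),\infty)$.

The process $\ell^{-1/2}(S(m+\ell\,\cdot)-S(m))$ converges in law to a nondegenerate Brownian motion as $\ell\to0$. Fix $K>0$ and a sequence $\ell_j\to0$, which may depend on $S|_{[0,m]}$. By Fatou's lemma and Blumenthal's zero–one law, each of the following events almost surely occurs for infinitely many $\ell=\ell_j$:

$$S(m+u)-S(m)\le-K\sqrt\ell\quad\text{for all }u\in[\ell,2\ell], \tag{7.2}$$

$$S(m+u)-S(m)\ge K\sqrt\ell\quad\text{for all }u\in[\ell,2\ell]. \tag{7.3}$$

Suppose that $m$ is a point of the kind described above. Then $T(m+2\ell)-t\le C\ell$ for small $\ell$. By (7.1), the bounds (7.2) and (7.3) carry over to $H$, with $K/2$ in place of $K$. There are two cases.

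**Case 1: $M(x)\le C_1x^2$ for all $x>0$.** Use (7.2), with $\ell_j=1/j$. By (c), the spikes with ranks in $[m+\ell,m+2\ell]$ occur at positions at most $H(m)-K\sqrt\ell/2$, and no later than $t+C\ell$.

Neurons that return after time $t$ have mass $O(\ell)$ and start above $H(m)+1/2$. So they contribute $o(\ell)$ to these spikes. Hence

$$\ell\le2\int e^{-(x+K\sqrt\ell/2)^2/2C\ell}\,dM(x)+o(\ell)\le4CC_1e^{-K^2/8C}\,\ell+o(\ell).$$

This is false for a large integer $K$.

**Case 2: $M(x_j)/x_j^2\to\infty$ along a sequence $x_j\to0$.** The sequence can be chosen as a measurable function of $M$. Use (7.3), with $\ell=x_j^2$ and $K=2$.

Since $m$ is a density point, there is a rank $m'\in\mathcal A\cap[m+\ell,m+2\ell]$. At time $t'=T(m')$, property (b) shows that all active neurons lie above $H(m)+x_j$.

A neuron counted in $M(x_j)$ has a nonpositive Brownian increment over $[t,t']$ with probability $1/2$. In that event it has fired by time $t'$. So $M(x_j)/2\le m'-m\le2x_j^2$, a contradiction. ∎

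### 7.2. The case without a Gaussian component

We may assume that $p>1$. Fix $q\in(1/2,1/p)$. By Fubini's theorem, there is a dense set of deterministic times $t_0>0$ at which $L$ is a.s. differentiable. Fix one of them, and put $m_0=L_{t_0}$, which is a stopping time. It suffices to show that $\mathcal A$ has positive measure in every right neighbourhood of $m_0$.

Call $m>m_0$ *good* if $|S(m)-S(m-u)|\le u^q$ for all $u\le m-m_0$. By time reversal and the small-time bound, the probability that $m_0+\ell$ is good tends to $1$ as $\ell\to0$. So good points a.s. have positive measure in every right neighbourhood of $m_0$. We show that a good $m$ close enough to $m_0$ satisfies $L_{T(m)-}=m$. All but countably many such $m$ belong to $\mathcal A$.

For small $s$ we have $L_{t_0+s}-m_0\le Cs$. By (7.1), it follows that $\Lambda_{t_0+s}\ge\Lambda_{t_0}-\sqrt s$. So, for small $x$, a neuron lying below $\Lambda_{t_0}+x$ at time $t_0$ fires by time $t_0+x^2$ with probability bounded below. Therefore

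$$\rho_{t_0}\big((-\infty,\Lambda_{t_0}+x]\big)\le Cx^2\quad\text{for all }x>0. \tag{7.4}$$

Let $m$ be good, and put $t=T(m)$ and $h=H(m)$. Define

$$\delta_j=2^{-j}\sqrt{t-t_0},\qquad u_j=t-\delta_j^2,\qquad n_j=m-L_{u_j}.$$

By (7.1), on the ranks $[L_{u_j},m]$ we have

$$|H-h|\le d_j:=C(n_j^q+\delta_j^2).$$

We prove by induction that, for $j\ge1$,

$$n_j\le C_1\delta_j^2,\qquad \rho_{u_j}(x)\le a_j(x-h+c_j)_++C(x-h)_+^2/\delta_0 . \tag{7.5}$$

Here $c_1=2\delta_0$ and $c_{j+1}=d_j$, and the $a_j$ will be bounded. The constant $C_1$ is fixed below, and then $\delta_0$ is taken small. The first inequality in (7.5) implies $d_j\le C'\delta_j^{2q}\le\delta_{j+1}$, where $C'$ depends on $C_1$.

For $j=1$, we have $n_1\le n_0\le C\delta_0^2$. Ignoring the spikes after $t_0$ and using (7.4) gives

$$\rho_{u_1}(x)\le C\delta_0+C(x-h)_+^2/\delta_0.$$

Also $\rho_{u_1}$ vanishes below $h-\delta_0$. This gives (7.5) for $j=1$.

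Assume (7.5) for some $j$. During $[u_j,u_{j+1}]$, active neurons stay above $h-d_j$. Put $y=x-h+d_j$. Consider the heat semigroup killed at $y=0$, run for the time $3\delta_j^2/4$. It maps the functions $1$, $y$ and $y^2$ to functions bounded by $y/\delta_j$, $y$ and $y^2+2\delta_jy$, respectively.

Returns take place at $y\ge1/2$ at a bounded rate, and they add at most $C\delta_jy$. Since $y^2\le(x-h)_+^2+2d_jy$, the density bound holds for $j+1$ with

$$a_{j+1}=a_j(1+c_j/\delta_j)+C\delta_j/\delta_0.$$

Because $2q>1$, the sum $\sum_jc_j/\delta_j$ is at most $5$ when $\delta_0$ is small. So $a_j\le C_2$, where $C_2$ does not depend on $C_1$.

The spikes counted in $n_{j+1}$ occur at positions at most $h+\delta_{j+1}$, within a time $\delta_{j+1}^2$ after $u_{j+1}$. Integrate the Gaussian hitting bound against the density bound, and add the mass of the returns. This gives

$$n_{j+1}\le C_3(C_2+1)\,\delta_{j+1}^2,$$

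where $C_3$ does not depend on $C_1$. Choosing $C_1$ large closes the induction. Hence $n_j\to0$, that is, $L_{t-}=m$. ∎

## 8. Appendix: proof of Lemma 3.1

(1) By (3.3), $\rho_{t-}$ has a density. By (b), it vanishes below $\Lambda_{t-}=H(L_{t-}-)$.

Let $h>\Lambda_{t-}$. By (c), for $s$ close to $t$, no spike occurs above $h$ during $(s,t)$. Again by (c), the positions of the spikes in $(0,s]$ are bounded above, and they lie below $y_*/2$ near time $0$. So $\rho_s$ charges $(h,\infty)$. The density $\rho_{t-}$ dominates the evolution of $\rho_s$ killed at $h$, which proves the positivity.

The measure $\rho_t$ is the restriction of $\rho_{t-}$ to $(e(t),\infty)$. If $L$ is continuous at $t$, then $e(t)=\Lambda_{t-}=H(L_t-)$. Otherwise, the spike of rank $m\in(L_{t-},L_t)$ occurs at the point $x$ where $F(t-,x)=m$. For a.e. $m$ we have $x\le H(m)$, so $F(t-,H(m))\ge m$. Letting $m\uparrow L_t$ gives $e(t)\le H(L_t-)$.

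(2) The first identity was just observed. The remaining assertions follow from (3.3), because $\kappa$ is carried by the closed set $\{x\le e(t)\}$.

(3) Before $T(m_0)$, the two solutions have the same $L$, and hence the same $\Lambda$, $r$ and $F^0$. Suppose that there is a first time $t$ at which $F-\tilde F$ reaches $\varepsilon(1+2t+x^2)$ at some point $x$. This time is positive, since $|F-\tilde F|\le L_t$.

By (2), the positive part of $F-\tilde F$ cannot jump upwards. So the contact is a touching, at a point where $F>\tilde F\ge L$. There $F-F^0$ is caloric. Thus the supersolution $\tilde F-F^0$ is touched from below by a smooth strict subsolution, which is impossible. Let $\varepsilon\to0$, and exchange the two solutions.

(4) Suppose first that $e(t)<z(t-)$. We have

$$\rho_t(x)=\int\vartheta(ds,dy)\,p_{t-s}(x-y)\,\pi(s,y;t,x).$$

Here $\pi$ is the probability that the Brownian bridge from $(s,y)$ to $(t,x)$ stays above $e$. It is nondecreasing in $x$.

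Let $x$ be near $e(t)$. If $s$ is near $t$, then $y=z(s)>x$, so $p_{t-s}(x-y)$ increases with $x$. For the other $s$, we have $\partial_x\log p_{t-s}(x-y)\ge-C$, because $y$ is bounded below. So we can take $a(x)=e^{C(x-e(t))}$.

Suppose now that $e(t)\ge z(t-)$. Then $e(t)>\Lambda_{t-}$, so the spikes that occur shortly before $t$ stay away from $e(t)$. By (3.3), near $e(t)$, the density $\rho_{t-}$ is the sum of $F^0_x(t,\cdot)$ and a smooth function.

The function $F^0_x(t,\cdot)$ belongs to $W^{1,1}$, because $\|\partial_xp_u\|_{L^1}\le u^{-1/2}$ and $r$ is bounded. By (1), $\rho_{t-}$ is positive at $e(t)$. So $\log\rho_{t-}$ is absolutely continuous near that point, and we can take

$$a(x)=\exp\int_{e(t)}^x\big((\log\rho_{t-})'\big)_-\,dy .$$

In both cases $a\le2$ on $(e(t),e(t)+\eta]$ for small $\eta$. ∎
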